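\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A multidimensional Furstenberg--S\'ark\"ozy theorem]{A power saving in a multidimensional Furstenberg--S\'ark\"ozy theorem}
\author{Claude}
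\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a power-saving bound in the Furstenberg--S\'ark\"ozy theorem in $\Z^d$ for squarefree systems of forms. Let $P_1,\dots,P_d$ be integer forms of degrees $k_1,\dots,k_d$, and suppose that every nontrivial linear combination of those of a given degree is squarefree. Then there is $c>0$ such that, for large $N$, every subset of $[N^{k_1}]\times\dots\times[N^{k_d}]$ of density at least $N^{-c}$ has two distinct points differing by $(P_1(y),\dots,P_d(y))$. Examples include the differences $(m,n,mn)$ and $(m+n,m^2+n^2,\dots,m^d+n^d)$. As a consequence, commuting measure-preserving transformations have polynomially bounded return times along these forms.
\end{abstract}

\maketitle

\section{Introduction}

Furstenberg \cite{Fu} and S\'ark\"ozy \cite{Sa} showed that a set of integers of positive upper density has two elements whose difference is a nonzero square. The phenomenon persists in every dimension: if $P:\Z^s\to\Z^d$ is a nonconstant polynomial map with $P(0)=0$, then every dense subset of $\Z^d$ has a nonzero value of $P$ as a difference (see \cite{BL}). One would like to know how sparse such a subset may be, and in particular whether the density can be a negative power of the size of the ambient box. The known results depend strongly on $d$.

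\begin{itemize}
\item For the squares, work of Pintz, Steiger and Szemer\'edi \cite{PSS} and of Bloom and Maynard \cite{BM} was followed by the density bound $\exp(-c\sqrt{\log N})$ of Green and Sawhney \cite{GS}. Doyle and Rice \cite{DR} had obtained bounds of the shape $\exp(-(\log N)^c)$ for a class of polynomials in several variables, again with $d=1$.

\item Two recent preprints of OpenAI give a power saving for the squares \cite{OA1} and for all intersective polynomials in one variable \cite{OA2}, with $d=1$.

\item Fan, Lott, Magyar, Matolcsi and Ruzsa \cite{FLMMR} obtained a power saving for the cubes by van der Corput's method, using that complete cubic sums are real. Fan and Lott \cite{FL} showed that this method cannot give a power saving for the squares.

\item In higher dimensions, Lyall and Magyar \cite{LM} proved the density bound $(\log\log N/\log N)^{1/(d-1)}$ for the differences $(y,y^2,\dots,y^d)$. This yields polylogarithmic bounds for all $P$ as above.
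\end{itemize}

The argument of \cite{OA1} imposes the square-difference condition on all edges of a large auxiliary graph, which is possible because the squares have positive density modulo $p$. When $d>s$, the values of $P$ have density at most $1/p$ in $\F_p^d$, and that construction is unavailable. In this paper we obtain a power saving for a broad class of systems with no restriction on $d$.

Let $P=(P_1,\dots,P_d)$, where $P_j\in\Z[y_1,\dots,y_s]$ is a form of degree $k_j\geq1$, and put $k=k_1+\dots+k_d$. We call $P$ \emph{squarefree} if, for each $\ell$, every nontrivial complex linear combination of the $P_j$ of degree $\ell$ is nonzero and has no repeated factor. Write $[N]=\Z\cap[1,N]$.

\begin{theorem}[Density bound]\label{thm:density}
Let $P$ be squarefree. If $A\subset[N^{k_1}]\times\dots\times[N^{k_d}]$ contains no pair
\[
x,\ x+P(y)\qquad\text{with }y\in[N]^s\text{ and }P(y)\neq0,
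\]
then $|A|\ll N^{k-c}$, where $c>0$ and the implied constant depend only on $P$.
\end{theorem}

A greedy choice produces such a set with $|A|\gg N^{k-s}$, so the bound has the right shape. The systems
\[
(m,n,mn),\qquad (m,n,m^2+n^2),\qquad (m+n,\,m^2+n^2,\,\dots,\,m^d+n^d)
\]
are squarefree, as is a generic system of forms of distinct degrees in two or more variables. For these examples (with $d\geq3$) we know of no earlier bound beyond the polylogarithmic ones that follow from \cite{LM}.

The dynamical counterpart is a polynomial bound for the first return time.

\begin{theorem}[Return times]\label{thm:return}
Let $P$ be squarefree. There is $C_P$ with the following property. If $(T^x)_{x\in\Z^d}$ is a measure-preserving action on a probability space and $\mu(U)=\delta>0$, then
\[
\mu(U\cap T^{-P(y)}U)>0\qquad\text{for some }y\in[C_P\delta^{-C_P}]^s\text{ with }P(y)\ne0.
\]
\end{theorem}

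The last example above gives a statement about arbitrary polynomials. For commuting invertible transformations $T_i$ and any $g_i\in\Z[y]$ with $g_i(0)=0$, the set $U$ returns to itself under $\prod_iT_i^{g_i(m)+g_i(n)}$ for some $1\leq m,n\ll\delta^{-O(1)}$. Here the constants depend only on the largest degree.

The squarefree hypothesis enters only through an exponential sum. For $\alpha\in(\Q/\Z)^d$ let $q(\alpha)$ be its order, and set
\[
S(\alpha)=\E_{y\in[q(\alpha)]^s}\,e(\alpha\cdot P(y)),\qquad e(t)=e^{2\pi it}.
\]

\begin{theorem}[Exponential sum criterion]\label{thm:general}
The conclusion of Theorem \ref{thm:density} holds whenever the forms $P_1,\dots,P_d$ are linearly independent and
\begin{equation}\label{eq:hyp}
|S(\alpha)|\ll 1/p\qquad\text{for all $\alpha$ of prime order $p$.}
\end{equation}
\end{theorem}

The sums $S(\alpha)$ are in general not real, and $\sum_p1/p$ diverges, so they can neither be treated as positive nor be discarded. Our overall plan comes from \cite{OA1}: lift the set to a signed function of its residues, measure the lift by a norm adapted to the pattern, and control the primes at which the norm and the pattern disagree by passing to residue classes. The new ingredient is the norm. It is the operator norm of an explicit matrix $\Phi(f)$ of Fourier coefficients. We design $\Phi$ so that the product $\Phi(f)\Phi(g)^*\Phi(h)$ almost factors through the values $f(x)h(x+P(y))$. The error at $p$ is essentially the $5/4$-th power of the bound in \eqref{eq:hyp}, and is therefore summable.

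Our theorems do not cover nonlinear systems in one variable, such as $(y,y^2)$. There the complete sums have size $p^{-1/2}$, and the resulting error $p^{-5/8}$ is too large.

Section \ref{sec:sums} collects the exponential sum estimates. Section \ref{sec:norm} constructs the norm and proves the approximation just described. In Section \ref{sec:lift} we choose a box on which the norm admits no increment, and in Section \ref{sec:proof} we count pairs in that box. Implied constants may depend on $P$, and any other dependence is indicated. We use the dilations
\[
r\circ x=(r^{k_1}x_1,\dots,r^{k_d}x_d),\qquad\text{so that}\quad r\circ P(y)=P(ry).
\]

\section{Exponential sums}\label{sec:sums}

For $t\in\R^d$ and $\theta\in(\R/\Z)^d$, write $|t|=\max_j|t_j|$ and
\[
I(t)=\int_{[0,1]^s}e(t\cdot P(v))\,dv,\qquad S_M(\theta)=\E_{y\in[M]^s}\,e(\theta\cdot P(y)).
\]

\begin{lemma}[Weyl estimates]\label{lem:weyl}
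Let $P_1,\dots,P_d$ be linearly independent. There is $\kappa\in(0,1)$ such that
\[
|S(\alpha)|\ll q(\alpha)^{-\kappa}\qquad\text{and}\qquad |I(t)|\ll(1+|t|)^{-\kappa}.
\]
Moreover, for $M,L\geq1$ we have $|S_M(\theta)|\ll L^{-\kappa}$ unless $\theta=\alpha+M^{-1}\circ t$ with $q(\alpha),|t|\leq L$.
\end{lemma}

\begin{proof}
We use Weyl's inequality in several variables (the case of a circle and equal side lengths in \cite[Theorem 8.6]{GT}). It states that if a real polynomial $\sum_i\theta_iy^i$ of bounded degree satisfies $|\E_{y\in[M]^s}e(\sum_i\theta_iy^i)|\geq\delta$, then some positive integer $r\ll\delta^{-O(1)}$ has $\|r\theta_i\|_{\R/\Z}\ll\delta^{-O(1)}M^{-|i|}$ for every multi-index $i\ne0$.

The coefficients of $\theta\cdot P$ are obtained from $\theta$ by an injective integer matrix that respects degrees. Hence $|S_M(\theta)|\geq\delta$ implies, after multiplying $r$ by a constant, that $\|r\theta_j\|_{\R/\Z}\ll\delta^{-O(1)}M^{-k_j}$ for $1\leq j\leq d$. This is the last assertion. The first two follow on taking $\theta=\alpha$ or $\theta=M^{-1}\circ t$ and letting $M\to\infty$.
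\end{proof}

\begin{lemma}[Complete sums]\label{lem:complete}
If $P_1,\dots,P_d$ are linearly independent, then $|S(\alpha)|\ll1/p$ whenever $q(\alpha)=p^m$ with $m\geq2$. If $P$ is squarefree, then \eqref{eq:hyp} also holds.
\end{lemma}

\begin{proof}
We may assume that $p$ is large. Write $\alpha=a/p^m$ and $F=a\cdot P$. Then $F$ is nonconstant modulo $p$, of degree less than $p$. If $m\geq2$, averaging over shifts of $y$ by multiples of $p^{m-1}$ restricts the sum to those $y$ with $\nabla F(y)\equiv0\pmod p$. These form a proportion $O(1/p)$.

Now let $m=1$ and let $P$ be squarefree. The existence of a nontrivial combination that vanishes or has a repeated factor amounts to the solubility of one of finitely many systems of polynomial equations over $\Z$. By the Nullstellensatz, these systems remain insoluble over $\overline{\F}_p$ for large $p$. So the top homogeneous part $F_\ell$ of $F$ modulo $p$ is squarefree.

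If $\ell=1$ the sum vanishes. If $\ell\geq2$, a general line meets the projective hypersurface $F_\ell=0$ in $\ell$ distinct points. Thus the discriminant of the binary form $F_\ell(t_1u+t_2v)$ is a nonzero polynomial of bounded degree in $(u,v)$, and it is nonzero for some $u,v\in\F_p^s$. Deligne's theorem \cite[Th\'eor\`eme 8.4]{De} bounds by $(\ell-1)^2p$ the exponential sum over $\F_p^2$ of a polynomial of degree $\ell$ prime to $p$ whose top form has distinct roots. Apply it on each translate of the plane spanned by $u$ and $v$.
\end{proof}

A squarefree system is linearly independent, so Theorem \ref{thm:density} follows from Theorem \ref{thm:general}. From now on $P$ satisfies the hypotheses of the latter. Put $\gamma=\kappa/20$, and let $\lambda$ be the multiplicative function with
\[
\lambda(p^m)=p^{-9/10-\gamma m}\qquad(m\geq1).
\]
Let $w$ be a large constant, to be chosen in terms of $P$. Taking the geometric mean of the bounds $O(1/p)$ and $O(p^{-\kappa m})$ with weights $19/20$ and $1/20$, we obtain
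\begin{equation}\label{eq:lambda}
|S(\alpha)|\leq\lambda(p^m)\qquad\text{if }q(\alpha)=p^m\text{ and }p>w.
\end{equation}

\section{An operator norm}\label{sec:norm}

Let $\CP$ be the set of primes in $(w,N]$, and give $X=\prod_{p\in\CP}\Z_p^d$ its Haar probability measure. The characters of $X$ are the functions $e_\alpha(x)=e(\alpha\cdot x)$ with $q(\alpha)$ composed of primes in $\CP$. For such an integer $q$, a superscript $(q)$ means that the primes dividing $q$ are omitted from a product. Every function to which we apply $\Phi$ below is a trigonometric polynomial, and $\av f$ denotes the mean of $f$.

\subsection{Definition and basic properties}

Fix $p\in\CP$. On $L^2(\Z_p^d)$, let $E$ be the projection onto the constants, and put
\[
K\xi(x)=\int_{\Z_p^s}\xi(x+P(y))\,dy,\qquad B=K-E.
\]
Thus $Ke_\alpha=S(\alpha)e_\alpha$. Let $D$ and $C$ be the Fourier multipliers that annihilate constants and satisfy
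\[
De_\alpha=\lambda(q(\alpha))^{1/4}e_\alpha,\qquad C^*e_\alpha=S(\alpha)\lambda(q(\alpha))^{-1/2}e_\alpha\qquad(\alpha\neq0).
\]
Put $R=E+D$. By \eqref{eq:lambda}, the eigenvalues of $D$, $C$ and $B$ at $\alpha$ have modulus at most $\lambda^{1/4}$, $\lambda^{1/2}$ and $\lambda$ respectively, where $\lambda=\lambda(q(\alpha))$. The operator $C$ was chosen so that
\begin{equation}\label{eq:DCD}
DC^*D=B.
\end{equation}
Inside a product of operators, a function stands for multiplication by that function.

\begin{definition}[The operator $\Phi$]
For $f$ on $\Z_p^d$ set
\[
\Phi_p(f)=EfE+DfE+EfD+\av fC,
\]
and define $\Phi_p'(f)$ in the same way with $C^*$ in place of $C$. Let $\Phi=\bigotimes_{p\in\CP}\Phi_p$ and $\Phi'=\bigotimes_{p\in\CP}\Phi'_p$. These are linear maps from functions on $X$ to operators on $L^2(X)$, and $\Phi'(f)=\Phi(f)^*$ for real $f$.
\end{definition}

\begin{lemma}[Properties of $\Phi$]\label{lem:basic}
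The following statements hold.
\begin{enumerate}
\item[(a)] If $f'$ is obtained from $f$ by integrating out the primes dividing $q$, then $\|\Phi^{(q)}(f')\|\leq\|\Phi(f)\|$. Also $|\av f|\leq\|\Phi(f)\|$.
\item[(b)] The norm $\|\Phi^{(q)}(f)\|$ is invariant under the substitution $x\mapsto b+r\circ x$, provided that $r$ is a unit at every prime of $X^{(q)}$.
\item[(c)] With $\sigma=\gamma/8$ and $\|f\|_*^2=\sum_\alpha q(\alpha)^{-2\sigma}|\widehat f(\alpha)|^2$, we have
\[
|\langle\Phi^{(q)}(f)\xi,\zeta\rangle|\leq\|f\|_*\|\xi\|_*\|\zeta\|_*.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $E\Phi_p(f)E=\av fE$. For (b), the substitution acts at each prime by a unitary operator commuting with $E$, $D$ and $K$, and hence with $C$.

For (c), observe that $\langle\Phi_p(f)e_\beta,e_\alpha\rangle$ is a multiple of $\widehat f(\alpha-\beta)$, and vanishes unless $\alpha=0$, $\beta=0$ or $\alpha=\beta$. The multiplier is $1$ if $\alpha=\beta=0$, and is otherwise at most $\lambda^{1/4}$ in modulus. Grouping the primes according to these cases gives
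\[
|\langle\Phi^{(q)}(f)\xi,\zeta\rangle|\leq\sum_{\alpha,\beta,\rho}|\widehat f(\alpha-\beta)\,\widehat\xi(\beta+\rho)\,\widehat\zeta(\alpha+\rho)|\,\lambda\bigl(q(\alpha)q(\beta)q(\rho)\bigr)^{1/4},
\]
where $\alpha,\beta,\rho$ have pairwise coprime orders. Attach to each of the three Fourier coefficients the factor $\lambda^{1/8}$ of its own order, and apply the Cauchy--Schwarz inequality in the form
\[
\sum_{\alpha,\beta,\rho}|a_1(\alpha,\beta)a_2(\beta,\rho)a_3(\alpha,\rho)|\leq\|a_1\|_{\ell^2}\|a_2\|_{\ell^2}\|a_3\|_{\ell^2}.
\]
A frequency of order $r$ splits into two parts of coprime orders in $2^{\omega(r)}$ ways, where $\omega(r)$ counts the prime factors of $r$. Since $2^{\omega(r)}\lambda(r)^{1/4}\leq r^{-\gamma/4}$ for large $w$, the claim follows.
\end{proof}

\subsection{Approximation by the polynomial pattern}

We compare the product $\Omega_p(f,g,h)=\Phi_p(f)\Phi_p'(g)\Phi_p(h)$ with an expression in which $f$ and $h$ are always joined by $K$. Let $g^\circ$ be the function obtained by applying $D^2$ to $g$. For an operator $L$, put
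\begin{equation}\label{eq:Theta}
\begin{split}
\Theta_L(f,g,h)={}&\av gRfLhR+Efg^\circ LhR+RfLg^\circ hE\\
&+(CDgE)(fLhR)+(RfLh)(EgDC),
\end{split}
\end{equation}
and define $\Psi_p=\Theta_K$. Write $\Omega$ and $\Psi$ for the tensor products over $\CP$.

The difference $\Psi_p-\Omega_p$ must be measured in a way that survives tensor products. We use factorizations of the kind familiar from the theory of completely bounded multilinear maps \cite{CS}, although no result of that theory is needed.

\begin{definition}[Modulus and cost]
Let $\CE$ be a trilinear map from functions on $\prod_{p\mid q}\Z_p^d$ to operators on the corresponding $L^2$ space. We say that $\CE$ has \emph{modulus $q$ and cost at most $\eta$} if it is a finite sum of maps
\begin{equation}\label{eq:factor}
(f,g,h)\mapsto V_0\,\pi_1(f)\,V_1\,\pi_2(g)\,V_2\,\pi_3(h)\,V_3
\end{equation}
for which the products $\|V_0\|\cdots\|V_3\|$ sum to at most $\eta$. Here $\pi_i(f)=\sum_{a\in(\Z/q\Z)^d}f_a\Pi_{i,a}$, where $f_a$ is the mean of $f$ on the class $a$, and the $\Pi_{i,a}$ are mutually orthogonal projections on an auxiliary Hilbert space.
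\end{definition}

\begin{proposition}[Local approximation]\label{prop:local}
For $p\in\CP$ we have $\Psi_p=\Omega_p+\sum_{m\geq1}\CE_{p^m}$, where $\CE_{p^m}$ has modulus $p^m$ and cost at most
\[
\eta(p^m)=p^{-10/9-\gamma m/8}.
\]
\end{proposition}

\begin{proof}
Write
\[
\Phi_p(f)=RfE+(EfD+\av fC),\qquad \Phi_p(h)=EhR+(DhE+\av hC).
\]
Multiply out, using $ED=EC=0$, $D^2gE=g^\circ E$ and $EgD^2=Eg^\circ$. This gives
\[
\Omega_p=\Theta_E+\av g\,(EfD+\av fC)\,C^*\,(DhE+\av hC).
\]
On the other hand $\Psi_p=\Theta_E+\Theta_B$. By \eqref{eq:DCD}, the term $\av gEfBhE$ cancels in the difference, and we are left with
\begin{equation}\label{eq:error}
\begin{split}
\Psi_p-\Omega_p={}&\av g\,(DfBhR+EfBhD)+Efg^\circ BhR+RfBg^\circ hE\\
&+(CDgE)(fBhR)+(RfBh)(EgDC)\\
&-\av g\bigl(\av fCC^*DhE+\av hEfDC^*C+\av f\av hCC^*C\bigr).
\end{split}
\end{equation}
Substitute $R=E+D$. Give $D$ weight $1/4$, give each of $C$, $C^*$ and $g^\circ$ weight $1/2$, and give $B$ weight $1$. Every term of \eqref{eq:error} then has total weight at least $5/4$.

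Let $E_i$ denote averaging over classes modulo $p^i$. Split each of the weighted multipliers into its pieces on the ranges of $E_i-E_{i-1}$, for $i\geq1$. In particular, $g^\circ$ is split into the functions $\lambda(p^i)^{1/2}(E_ig-E_{i-1}g)$. Let $\CE_{p^m}$ be the sum of the $O(m^3)$ resulting terms whose largest index is $m$. Such a term is unchanged if $f,g,h$ are replaced by their averages modulo $p^m$, and we make this replacement.

It remains to put these terms in the form \eqref{eq:factor}. Multiplication by $f$ is of the type $\pi_i(f)$. For the other constituents we adjoin a second copy of $L^2(\Z_p^d)$.
\begin{itemize}
\item For $0\leq i\leq m$, multiplication by $E_ig$ equals $V^*\pi(g)V$, where $V\xi=\xi\otimes1$ and $\pi(g)$ is multiplication by $g(x+p^ix')$. This deals with $g^\circ$. The case $i=0$ deals with the scalars $\av f,\av g,\av h$, which can be placed anywhere in the product.
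\item The operator $(CDgE)(fBhR)$ is obtained by applying in turn $\xi\mapsto R\xi\otimes1$, then $h\otimes1$, $B\otimes1$, $1\otimes g$ and $f\otimes1$, and finally $\xi\otimes\xi'\mapsto\av\xi CD\xi'$. The operator $(RfBh)(EgDC)$ is obtained in the same way, starting with $\xi\mapsto1\otimes DC\xi$ and ending with $\xi\otimes\xi'\mapsto\av{\xi'}R\xi$. The pieces of these operators factor likewise.
\end{itemize}
A piece of weight $\nu$ and index $i$ contributes a factor at most $\lambda(p^i)^\nu$ to the cost, or twice this in the case of $g^\circ$. Hence $\CE_{p^m}$ has cost $O(m^3p^{-9/8-\gamma m/4})$, which is at most $\eta(p^m)$ when $w$ is large.
\end{proof}

Extend $\eta$ multiplicatively. Factorizations \eqref{eq:factor} can be tensored, so
\begin{equation}\label{eq:expand}
\Psi=\Omega+\sum_{q>1}\CE_q\otimes\Omega^{(q)},
\end{equation}
where $q$ runs over integers composed of primes in $\CP$, and $\CE_q$ has modulus $q$ and cost at most $\eta(q)$.

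For $f$ on $X$ and $a\in(\Z/q\Z)^d$, let $f_a$ be the function on $X^{(q)}$ obtained by averaging over the class $a$, and put
\[
[f]_q=\max_a\|\Phi^{(q)}(f_a)\|.
\]

\begin{lemma}[Control by residue classes]\label{lem:control}
Let $Z$ be a probability space and $\CL$ an operator on $L^2(Z)$. Let $g$ be real, and let $F,H$ be simple functions on $Z$ whose values are real functions on $X$. Then
\[
\Bigl\|\int_Z(\CE_q\otimes\Omega^{(q)})\bigl(F(z),g,\CL H(z)\bigr)\,dz\Bigr\|\leq\eta(q)\,\|\CL\|\,[g]_q\max_z[F(z)]_q\max_z[H(z)]_q.
\]
\end{lemma}

\begin{proof}
Consider one summand \eqref{eq:factor} of $\CE_q$, and work on the tensor product of $L^2(Z)$, the auxiliary space and $L^2(X^{(q)})$. The operator
\[
\widetilde F=\sum_a\Pi_{1,a}\otimes\Phi^{(q)}(F(z)_a)
\]
is block diagonal in $z$ and $a$, so its norm is at most $\max_z[F(z)]_q$. Define $\widetilde H$ and $\widetilde g$ similarly, using $\Phi'$ for $g$. The contribution of our summand is the compression of
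\[
V_0\,\widetilde F\,V_1\,\widetilde g\,(\CL\otimes V_2)\,\widetilde H\,V_3
\]
to the functions constant in $z$. Multiplying the norms gives the result.
\end{proof}

\section{Lifts and an extremal box}\label{sec:lift}

We first fix the parameters. Let $W=\prod_{p\leq w}p$, and set
\[
Q=N^{b_0},\qquad Q_1=Q^{b_1},\qquad Q_0=Q_1^{b_1},\qquad J=\lceil\log_2Q\rceil.
\]
Here $b_1>0$ is small in terms of $P$, and $b_0>0$ is small enough in terms of $w$ that $Q^{d+3}$ and $QW^{2J}$ are at most $N^{1/3}$. Next, $\eps>0$ is small in terms of $P,w,b_0,b_1$. Finally $N$ is large, and $o(1)$ refers to $N\to\infty$.

A \emph{box of size $M$} is a set $u+M\circ[0,1)^d$ with $u\in\R^d$. Call $A\subset\Z^d$ \emph{$M$-free} if it lies in a box of size $M$ and $A-A$ contains no nonzero $P(y)$ with $y\in[M]^s$. As in \cite{OA1}, we attach to such a set its \emph{lift}
\[
G_{A,M}=\sum_{q(\alpha)\leq Q}\Bigl(M^{-k}\sum_{n\in A}e(-\alpha\cdot n)\Bigr)e_\alpha,
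\]
where $e_\alpha$ runs over characters of $X$. This is a real function with mean $|A|/M^k$.

There are at most $Q^{d+1}$ frequencies in the sum. Any two of the corresponding characters have normalized inner product $O(Q^2/M)$ on the integer points of the box. Their Gram matrix is therefore bounded when $M\geq N^{1/3}$, and we get the large sieve bound
\begin{equation}\label{eq:sieve}
\|G_{A,M}\|_2\ll1\qquad(M\geq N^{1/3}).
\end{equation}
Let $Y(M)$ be the supremum of $\|\Phi(G_{A,M})\|$ over all $M$-free sets. By Lemma \ref{lem:basic}(c), $Y(M)\ll1$ in the same range.

Suppose, towards a contradiction, that there is an $N$-free set with at least $N^{k-\eps/4}$ elements. Then $Y(N)\geq N^{-\eps/4}$ by Lemma \ref{lem:basic}(a). Choose $M\in[N^{1/3},N]$ and an $M$-free set $A$ for which $M^\eps\|\Phi(G_{A,M})\|$ is within a factor $1+\eps$ of its supremum. We keep this choice from now on, and write
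\[
G=G_{A,M},\qquad Y=\|\Phi(G)\|.
\]
Since $M^\eps Y\geq N^{3\eps/4}/2$ and $Y\ll1$, we have $M\geq N^{2/3}$ and $Y\geq N^{-\eps}$. Consequently
\begin{equation}\label{eq:extremal}
Y(M/r)\leq(1+\eps)r^\eps Y\qquad(1\leq r\leq N^{1/3}).
\end{equation}

\subsection{Cells}

The position in the box and the residues at small primes are recorded in the probability space
\[
Z=[0,1)^d\times\Z_W^d,\qquad\text{where }\Z_W=\prod_{p\leq w}\Z_p.
\]
If $A\subset u+M\circ[0,1)^d$, we send $n\in A$ to $\iota(n)=(M^{-1}\circ(n-u),n)\in Z$. A \emph{cell of level $m$} is the product of a box of the grid of size $W^{-m}$ and a coset of $W^m\circ\Z_W^d$. It has measure $W^{-2mk}$. Let $\mathsf E_m$ be the conditional expectation onto these cells, with $\mathsf E_{-1}=0$, and let $\Delta_m=\mathsf E_m-\mathsf E_{m-1}$.

For $0\leq m\leq J$ and $z\in Z$, let $A_{m,z}$ consist of those $n\in A$ for which $\iota(n)$ lies in the cell of level $m$ containing $z$. Put
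\[
G_m(z)=W^{2mk}\,G_{A_{m,z},M}.
\]
Then $G_m=\mathsf E_mG_J$ and $G_0=G$.

\begin{lemma}[No increment]\label{lem:slices}
For $0\leq m\leq J$ and $z\in Z$ we have
\begin{equation}\label{eq:cell}
\|G_m(z)\|_2\ll1\qquad\text{and}\qquad\|\Phi(G_m(z))\|\leq(1+\eps)W^{2m\eps}Y.
\end{equation}
Moreover, let $H$ be the part of $G_m(z)$ with frequencies of order at most $Q'$, where $Q_0\leq Q'\leq Q$. Then, for every $q$ composed of primes in $\CP$,
\begin{equation}\label{eq:slice}
[H]_q\ll q^{\gamma/48}\,W^{2m\eps}\,Y.
\end{equation}
\end{lemma}

\begin{proof}
Fix $q$ and a class $a$ modulo $q$. For $r\mid q$ with $r\leq Q$, let $H^r$ be the function on $X^{(q)}$ with Fourier coefficients
\[
c_r(\alpha)=r^dW^{2mk}M^{-k}\sum_{\substack{n\in A_{m,z}\\ n\equiv a\ (\mathrm{mod}\ r)}}e(-\alpha\cdot n)\qquad(q(\alpha)\leq Q).
\]
The range of summation is covered by $r^{k-d}$ cosets of $(rW^m)\circ\Z^d$. On each coset, the substitution $n=b+(rW^m)\circ n'$ produces an $M'$-free set with $M'=M/(rW^{2m})$. Therefore $H^r$ is an average of $r^{k-d}$ lifts of $M'$-free sets, with the primes dividing $q$ integrated out and with a change of variable as in Lemma \ref{lem:basic}(b). By \eqref{eq:sieve}, \eqref{eq:extremal} and Lemma \ref{lem:basic},
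\begin{equation}\label{eq:Hr}
\|H^r\|_2\ll1,\qquad\|\Phi^{(q)}(H^r)\|\leq(1+\eps)(rW^{2m})^\eps Y.
\end{equation}
The case $q=r=1$ is \eqref{eq:cell}.

The coefficient of $H_a$ at $\alpha$ is $\sum_{q(\rho)\mid q}\widehat H(\alpha+\rho)e(\rho\cdot a)$. Sorting the frequencies $\rho$ by their order $r'$ and applying M\"obius inversion, we find
\[
\widehat{H_a}(\alpha)=\sum_{\substack{r'\mid q\\ r'\leq Q'/q(\alpha)}}\ \sum_{r\mid r'}\mu(r'/r)\,c_r(\alpha).
\]
The divisor bound and \eqref{eq:Hr} give $\|H_a\|_2\ll q^{\gamma/100}$. If $q>Q_0^{1/2}$, this already implies \eqref{eq:slice}, by Lemma \ref{lem:basic}(c) and $Y\geq N^{-\eps}$.

If $q\leq Q_0^{1/2}$, the same formula shows that $\widehat{H_a}(\alpha)=c_q(\alpha)$ whenever $q(\alpha)\leq Q_0^{1/2}$. Lemma \ref{lem:basic}(c) then gives
\[
\|\Phi^{(q)}(H_a-H^q)\|\ll q^{\gamma/100}Q_0^{-\sigma/2}\leq q^{\gamma/48}Y,
\]
and \eqref{eq:slice} follows from \eqref{eq:Hr} with $r=q$.
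\end{proof}

Define an operator on $L^2(Z)$ by
\[
\CK F(z)=\int_{[0,1]^s\times\Z_W^s}F(z+P(v))\,dv,
\]
where $F$ is extended by zero to $\R^d\times\Z_W^d$. The number
\[
c_0=\int_Z\CK1=\int_{[0,1]^s}\prod_{j=1}^d\max(1-|P_j(v)|,0)\,dv
\]
is positive and does not depend on $w$.

\begin{lemma}[Smoothing]\label{lem:smooth}
There is $\kappa_1>0$, depending only on $P$, such that $\|\CK\Delta_m\|+\|\Delta_m\CK\|\ll2^{-\kappa_1m}$, uniformly in $w$.
\end{lemma}

\begin{proof}
Let $m\geq1$, let $F=\Delta_mF$ have norm $1$, and put $L=2^{(m-1)/(2d+3)}$. On $\R^d\times\Z_W^d$ the averaging operator has multiplier $I(t)S(\rho)$. This is $O(L^{-\kappa})$ unless $|t|,q(\rho)\leq L$.

In the remaining case $q(\rho)$ divides $W^{m-1}$. The corresponding character therefore varies by $O(L2^{-m})$ on each cell of level $m-1$. As $F$ has mean zero on those cells, $|\widehat F(t,\rho)|\ll L2^{-m}$. These frequencies have total measure $O(L^{2d+1})$, so Plancherel's theorem gives
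\[
\|\CK F\|_2^2\ll L^{-2\kappa}+L^{2d+3}4^{-m}.
\]
The same bound holds for $\CK^*F$.
\end{proof}

\section{Power saving in the density result}\label{sec:proof}

We continue with the extremal set $A$. The plan is to test $\Psi$ against a pair of top singular vectors of $T=\Phi(G)$. The result is large because $\Psi$ is close to $\Omega$. It is also small, because it is a weighted count of differences $P(y)$ in $A$.

Let $\Pi$ be the projection of $L^2(X)$ onto the frequencies of order at most $Q_0$, and let $G^\flat=\Pi G$. By Lemma \ref{lem:basic}(c) and \eqref{eq:sieve}, both $\Pi T\Pi$ and $\Phi(G^\flat)$ differ from $T$ by $O(Q_0^{-\sigma})=o(Y)$ in norm. Let $\xi,\zeta$ be unit vectors in the range of $\Pi$ forming a top singular pair for the finite matrix $\Pi T\Pi$. Then
\begin{equation}\label{eq:singular}
T\xi=Y\zeta+o(Y),\qquad T^*\zeta=Y\xi+o(Y),\qquad\Phi(G^\flat)=T+o(Y).
\end{equation}
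Our counting expression is
\[
\Lambda=\int_Z\bigl\langle\Psi\bigl(G_J(z),G^\flat,\CK G_J(z)\bigr)\xi,\zeta\bigr\rangle\,dz.
\]

\begin{proposition}[Lower bound]\label{prop:lower}
We have $|\Lambda|\geq c_0Y^3/2$.
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda_1+\sum_{q>1}\Lambda_q$ according to \eqref{eq:expand}. We may assume that $W^{4\eps}\leq2^{\kappa_1/4}$.

First let $q>1$. We can replace $\CK$ by $\mathsf E_J\CK\mathsf E_J=\sum_{m=0}^J\CK_m$, where
\[
\CK_m=\Delta_m\CK\mathsf E_m+\mathsf E_{m-1}\CK\Delta_m.
\]
By Lemma \ref{lem:smooth}, $\|\CK_m\|\ll2^{-\kappa_1m}$. In the term containing $\CK_m$, both copies of $G_J$ may be replaced by $G_m$. Lemma \ref{lem:control} and \eqref{eq:slice} now give
\[
|\Lambda_q|\ll\eta(q)q^{\gamma/16}Y^3\sum_{m\geq0}2^{-\kappa_1m}W^{4m\eps}\ll\eta(q)q^{\gamma/16}Y^3.
\]
Summing the Euler product, we obtain
\begin{equation}\label{eq:errors}
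\sum_{q>1}|\Lambda_q|\ll\Bigl(\prod_{p>w}\bigl(1+O(p^{-10/9})\bigr)-1\Bigr)Y^3\ll w^{-1/9}Y^3,
\end{equation}
with an implied constant independent of $w$.

For the main term, put $U_m(z)=\Phi(G_m(z))\xi$ and $V_m(z)=\Phi(G_m(z))^*\zeta$. These are martingales on $Z$ with values in $L^2(X)$, and
\[
\Lambda_1=\int_Z\bigl\langle\Phi(G^\flat)^*\,\CK U_J(z),V_J(z)\bigr\rangle\,dz.
\]
For $1\leq m\leq J$, orthogonality together with \eqref{eq:cell} and \eqref{eq:singular} gives
\[
\|\Delta_mU_J\|_2^2\leq\|U_m\|_2^2-\|U_0\|_2^2\leq\bigl((1+\eps)^2W^{4m\eps}-1+o(1)\bigr)Y^2\ll_w\eps\,2^{\kappa_1m/2}Y^2.
\]
The same estimate holds for $V_J$. Expand $U_J$ and $V_J$ into martingale differences. Lemma \ref{lem:smooth} applies equally to Hilbert space valued functions, so the pairs of levels $(m,m')\neq(0,0)$ contribute
\[
\ll_w\eps^{1/2}Y^3\sum_{m,m'\geq0}2^{-\kappa_1\max(m,m')}2^{\kappa_1(m+m')/4}\ll_w\eps^{1/2}Y^3.
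\]
By \eqref{eq:singular}, the pair $(0,0)$ contributes
\[
c_0\langle\Phi(G^\flat)^*T\xi,T^*\zeta\rangle=(c_0+o(1))Y^3.
\]
Combining this with \eqref{eq:errors},
\[
\Lambda=\bigl(c_0+O(w^{-1/9})+O_w(\eps^{1/2})+o(1)\bigr)Y^3.
\]
The proposition follows on choosing first $w$ and then $\eps$.
\end{proof}

\begin{proposition}[Upper bound]\label{prop:upper}
We have $|\Lambda|\ll Q_0^{-1}$.
\end{proposition}

\begin{proof}
Suppose first that $g,\xi',\zeta'$ are characters of $\Z_p^d$. By \eqref{eq:Theta}, the quantity $\langle\Psi_p(f,g,h)\xi',\zeta'\rangle$ is a sum of at most five terms
\[
c\int fe_\alpha\cdot K(he_\beta),\qquad|c|\leq1,
\]
where $\alpha,\beta$ lie in the group generated by the three frequencies. If all three characters are trivial, it equals $\int f\cdot Kh$. Expand $G^\flat,\xi,\zeta$ into characters, and now write $K$ for the tensor product of the local operators. We see that $\Lambda$ is a linear combination, with coefficients of total size $O(Q_0^{O(1)})$, of the integrals
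\[
\mathcal T(\alpha,\beta)=\int_{Z\times X}G_Je_\alpha\cdot(\CK\otimes K)(G_Je_\beta),\qquad q(\alpha),q(\beta)\leq Q_0^3.
\]
Since $b_1$ is small, it suffices to show that $\mathcal T(\alpha,\beta)\ll Q_1^{-\kappa}$.

By \eqref{eq:cell}, $\|G_J\|_2\ll1$. Plancherel's theorem on $\R^d\times\Z_W^d\times X$ and Lemma \ref{lem:weyl} give
\[
\mathcal T(\alpha,\beta)=\sum_{q(\rho)\leq Q_1}\int_{|t|\leq Q_1}S(\rho)I(t)\,\widehat{G_J}(-t,-\rho-\alpha)\,\widehat{G_J}(t,\rho-\beta)\,dt+O(Q_1^{-\kappa}).
\]
Define
\[
a(t,\rho)=M^{-k}\sum_{n\in A}e\bigl(-\rho\cdot n-t\cdot(M^{-1}\circ(n-u))\bigr).
\]
If $q(\rho)\leq Q\leq2^J$, the part of $e_\rho$ at the primes up to $w$ is constant on cells of level $J$. The real sides of these cells are at most $1/Q$. It follows from the definition of $G_J$ that $\widehat{G_J}(t,\rho)=a(t,\rho)+O(|t|/Q)$. As $Q_1Q_0^3\leq Q$, we obtain
\begin{equation}\label{eq:major}
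\mathcal T(\alpha,\beta)=\sum_{q(\rho)\leq Q_1}\int_{|t|\leq Q_1}S(\rho)I(t)\,a(-t,-\rho-\alpha)\,a(t,\rho-\beta)\,dt+O(Q_1^{-\kappa}).
\end{equation}

We compare this with the integer count
\[
\mathcal T'=M^{-k}\sum_{n\in\Z^d}\E_{y\in[M]^s}\,(1_Ae_\alpha)(n)\,(1_Ae_\beta)(n+P(y)).
\]
Since $A$ is $M$-free, only the zeros of $P$ contribute, and so $\mathcal T'\ll1/M$. On the other hand,
\[
\mathcal T'=M^{-k}\int_{(\R/\Z)^d}\widehat{1_A}(-\theta-\alpha)\,\widehat{1_A}(\theta-\beta)\,S_M(\theta)\,d\theta.
\]
Consider the disjoint major arcs $\theta=\rho+M^{-1}\circ t$ with $q(\rho),|t|\leq Q_1$. Their complement contributes $O(Q_1^{-\kappa})$, by Lemma \ref{lem:weyl} and Parseval's identity. On the major arcs, splitting $y$ into classes modulo $q(\rho)$ gives
\[
S_M(\theta)=S(\rho)I(t)+O(Q_1^2/M).
\]
Hence $\mathcal T'$ also equals the right-hand side of \eqref{eq:major}. Therefore $\mathcal T(\alpha,\beta)\ll Q_1^{-\kappa}$, as required.
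\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:density}]
Propositions \ref{prop:lower} and \ref{prop:upper} give
\[
N^{-3\eps}\leq Y^3\ll Q_0^{-1}=N^{-b_0b_1^2},
\]
which is false for small $\eps$ and large $N$. So, for large $N$, every $N$-free set has fewer than $N^{k-\eps/4}$ elements. This proves Theorem \ref{thm:general} with $c=\eps/4$, and Theorem \ref{thm:density} follows by Lemma \ref{lem:complete}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:return}]
Suppose that $\mu(U\cap T^{-P(y)}U)=0$ for all $y\in[N]^s$ with $P(y)\neq0$. For almost every point $\omega$, the set
\[
\{x\in[N^{k_1}]\times\dots\times[N^{k_d}]:T^x\omega\in U\}
\]
satisfies the hypothesis of Theorem \ref{thm:density}. Its expected size is $\delta N^k$. Hence $\delta\ll N^{-c}$, that is, $N\ll\delta^{-1/c}$.
\end{proof}

\end{document}
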